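\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\db}{\bar\partial}
\newcommand{\sm}{{\mathrm{sm}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sExt}{{\mathcal E}xt}
\newcommand{\tsum}{\textstyle\sum}

\begin{document}

\title{Untwisting Abelian fiber spaces by deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

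\begin{abstract}
We prove that a minimal, projective Abelian fiber space can be deformed, by flows
along its fibers, to one with a rational section if and only if the class of the
general fiber is primitive on a resolution. We also show that Koll\'ar's untwisting
by a global cohomology class is projective, and is homeomorphic and deformation
equivalent to the original. This answers all three parts of his question.
\end{abstract}

\maketitle

A fibration in Abelian varieties is much easier to study if it has a section, so one
would like to know when a section can be created by a deformation. The classical case
is Kodaira's theory \cite{Kod63}. A minimal elliptic surface without multiple fibers is
obtained from its Jacobian by regluing with translations, and the regluing can be
deformed away once a topological class vanishes. In higher dimensions the singular fibers
are hard to control, and such results are known mainly for elliptic fibrations
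\cite{Nak02} and for Lagrangian fibrations \cite{AR25, BKV26}.

Koll\'ar \cite{Kol25a} constructed the regluing in all dimensions and asked whether it is a
deformation. We show that it is, by a method that needs no description of the singular
fibers.

We work over $\CC$, and sheaves are taken in the Euclidean topology. An {\it Abelian
fiber space} is a morphism $\pi:X\to Z$ of normal, projective varieties with
$\pi_*\cO_X=\cO_Z$, whose general fiber $F$ is a torsor under an Abelian variety. Set
$d:=\dim F$ and $m:=\dim Z$; both are assumed positive. We call $\pi$ {\it minimal} if
$X$ is log terminal and $K_X$ is numerically $\pi$-trivial. The {\it degree} of a class
$\eta\in H^{2d}(X,\ZZ)$ is $\eta\cap[F]$. Thus a class of degree 1 exists iff $[F]$ is
primitive in $H_{2d}(X,\ZZ)$ modulo torsion.

Let $\fg:=\pi_*T_{X/Z}$ be the sheaf of vertical vector fields, that is, of
$\cO_Z$-linear derivations of $\cO_X$. A class $v\in H^1(Z,\fg)$ is given by a cocycle
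$(v_{ij})$ on an open cover $\{U_i\}$. Gluing $\pi^{-1}(U_i)$ to $\pi^{-1}(U_j)$ by the
flow $\exp(v_{ij})$ gives a compact complex space $X^v\to Z$, locally over $Z$ isomorphic
to $X$.

If $\pi$ is minimal and equidimensional and $\eta\in H^{2d}(X,\ZZ)$ has degree 1, then
\cite[Thm.4]{Kol25a} produces an algebraic space $\TT_\eta(X/Z)\to Z$ that is locally
over $Z$ isomorphic to $X$ and has a rational section. It is asked in
\cite[Question 13]{Kol25a} whether this {\it untwisting} is projective, whether it is
homeomorphic to $X\to Z$, and whether it is deformation equivalent to $X\to Z$.

\begin{thm}\label{main}
Let $\pi:X\to Z$ be a minimal, equidimensional Abelian fiber space, and
$\eta\in H^{2d}(X,\ZZ)$ a class of degree $1$. Then $\TT_\eta(X/Z)\cong X^v$ for some
$v\in H^1(Z,\fg)$. Moreover,
\begin{enumerate}
\item $\TT_\eta(X/Z)$ is projective,
\item there is a homeomorphism $\TT_\eta(X/Z)\to X$ over $Z$ that is biholomorphic on
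every fiber, and
\item $X\to Z$ and $\TT_\eta(X/Z)\to Z$ are members of a proper, holomorphic family
${\mathcal X}\to Z\times\CC$ which, locally over $Z$, is the product of $X$ with $\CC$.
\end{enumerate}
\end{thm}

Every Abelian fiber space is birational to a minimal one, but minimal ones need not be
equidimensional. The untwisting of \cite{Kol25a} is then not available. The following
criterion covers all minimal Abelian fiber spaces.

\begin{thm}\label{crit}
Let $\pi:X\to Z$ be a minimal Abelian fiber space and $Y\to X$ a projective resolution.
The following are equivalent.
\begin{enumerate}
\item There is a class of degree $1$ in $H^{2d}(Y,\ZZ)$.
\item There is a $v\in H^1(Z,\fg)$ such that $X^v\to Z$ has a meromorphic section.
\end{enumerate}
Every such $X^v$ has the properties {\rm (\ref{main}.1--3)}.
\end{thm}

\begin{rems}
Koll\'ar allows $Z$ to be an algebraic space. This is no more general in
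Theorem~\ref{main}, since the fibers define a finite morphism from $Z$ to the Chow variety
of $X$.

The untwisting is also defined for $\eta\in H^0(Z,R^{2d}\pi_*\ZZ)$. For such $\eta$ both
(\ref{main}.1) and (\ref{main}.2) can fail \cite[Examples 18, 20]{Kol25a}.

The family in (\ref{main}.3) usually has non-algebraic members. Example~\ref{nonalg}
shows that this cannot be avoided.

For a Lagrangian fibration of a hyperk\"ahler manifold, the $X^v$ are the degenerate
twistor deformations \cite{AR25, Aba24}. In this case, and for $Z=\PP^d$, the implication
(\ref{crit}.1)~$\Rightarrow$~(\ref{crit}.2) is due to Bogomolov, Kamenova and Verbitsky.
(It is stated in \cite[Thm.1.1]{BKV26} for fibrations that are reduced in codimension 1;
Section 1.5 there indicates that this condition can be dropped.) Their argument uses the
symplectic form and the lines in $\PP^d$, and they leave open the deformation type of
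$\TT_\eta(X/Z)$. For smooth $X$, Bai proved that a twist by flows has the same rational
Hodge structures as $X$, provided the twist is projective \cite[Thm.1.1]{Bai26}.

Our method descends from Abel's theorem. The exponential map of $\fg$, or a variant of it,
is used in \cite{Kod63, Nak02, AR25, EFGMS25}. The idea of twisting so that a
differentiable section becomes holomorphic is in \cite{BDV22}, and currents attached to
topological multisections appear in \cite{BKV26}. The new step is to take Abel's integrals
on a resolution of the total space. They then make sense across the singular fibers, and
a duality theorem turns them into vector fields on $X$.
\end{rems}

There are two applications. If $X$ has no nontrivial twists $X^v$, then having a rational
section is a topological property. This covers Abelian fibrations on Calabi--Yau manifolds
with $h^{2,0}=0$, in any dimension.

\begin{cor}\label{cy}
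Let $Y\to Z$ be an Abelian fiber space, not necessarily minimal. Assume that $Y$ is smooth
and $H^2(Y,\cO_Y)=0$. Then there is a rational section iff $H^{2d}(Y,\ZZ)$ contains a class
of degree $1$.
\end{cor}

A conjecture of Sacc\`a \cite[6.14]{Sac24}, as formulated in \cite[Conj.1]{Bai26}, says
that projective hyperk\"ahler manifolds whose Lagrangian fibrations are Tate--Shafarevich
twists of each other are deformation equivalent. We get this when both fiber classes are
primitive.

\begin{cor}\label{hk}
Let $X_1\to Z$ and $X_2\to Z$ be Lagrangian fibrations of projective hyperk\"ahler
manifolds, whose generic fibers are torsors under the same Abelian variety. If both have a
class of degree $1$, then $X_1$ and $X_2$ are deformation equivalent.
\end{cor}

Twists satisfy the first assumption, since an Abelian scheme is determined by its variation
of Hodge structures \cite[4.4.3]{Del71}. The case of twists that both have $C^\infty$
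sections, over a smooth base, is \cite[Thm.1.6]{Bai26}, and we deduce the corollary from
Theorem~\ref{crit} by the argument used there. The full conjecture remains open.

Theorem~\ref{main} is proved in Paragraph~\ref{main.pf}, Theorem~\ref{crit} in
Paragraph~\ref{crit.pf}, and the corollaries in Paragraph~\ref{cor.pf}.

\subsection*{Twisting by vector fields}{\ }
\medskip

\begin{say}[Notation]\label{not}
From now on $\pi:X\to Z$ is a minimal Abelian fiber space and $H$ is a very ample divisor on
$X$. Note that $X$ has rational singularities \cite[5.22]{KM98}.

Choose a smooth, dense, Zariski open $Z^\circ\subset Z$ such that
$X^\circ:=\pi^{-1}(Z^\circ)$ is a torsor under an Abelian scheme $A^\circ\to Z^\circ$. Let
$r:Y\to X$ be a resolution, obtained by blow-ups with centers outside $X^\circ$, such that
$D:=Y\setminus X^\circ$ is a simple normal crossing divisor. Set $f:=\pi\circ r$. For
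$V\subset Z$, its preimages are denoted by $X_V, Y_V, X^\circ_V$, and
$V^\circ:=V\cap Z^\circ$. For $V$ open, $V^\sm$ is its smooth locus.

A vector field on a complex space has a local flow \cite{Kau65}. Since $\pi$ is proper,
every $w\in\fg(V)$ thus gives a holomorphic $\CC$-action $\exp(tw)$ on $X_V$. On the fibers
over $V^\circ$ it acts by translations, so these actions commute with each other.
\end{say}

\begin{lem}\label{twist}
Let $v\in H^1(Z,\fg)$.
\begin{enumerate}
\item The $X^{tv}$, $t\in\CC$, form a proper, holomorphic family
${\mathcal X}\to Z\times\CC$ that is a product locally over $Z$.
\item There is a homeomorphism $\Phi:X^v\to X$ over $Z$ that is biholomorphic on every
fiber.
\item If $X^v\to Z$ has a meromorphic section, then $X^v$ is projective, and birational to
$A^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $v$ by a cocycle $(v_{ij})$ on a finite cover. Gluing the $X_{U_i}\times\CC$ by
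$(x,t)\mapsto(\exp(tv_{ij})x,t)$ gives (1).

Let $\{\rho_k\}$ be a continuous partition of unity subordinate to the cover. For
$x\in X_{U_i}$ set
$$
\Phi_i(x):=\exp\bigl(\tsum_k\rho_k(\pi(x))\,v_{ik}\bigr)(x).
$$
This is the composite of finitely many homeomorphisms of $X_{U_i}$, one for each $k$, and it
is an automorphism of each fiber. Since $v_{ik}=v_{ij}+v_{jk}$, we have
$\Phi_i=\Phi_j\circ\exp(v_{ij})$. So the $\Phi_i$ glue, proving (2).

A meromorphic section of $X^v$ consists of meromorphic sections $s_i$ of $X_{U_i}$ with
$s_j=\exp(v_{ij})\circ s_i$. Let $J$ be a projective compactification of $A^\circ$.
Subtraction $X^\circ\times_ZX^\circ\to A^\circ$ is algebraic, so
$x\mapsto x-s_i(\pi(x))$ is a meromorphic map from $X_{U_i}$ to $J$. These maps glue to a
bimeromorphic map $X^v\dashrightarrow J$. Hence $X^v$ is Moishezon, and it has a resolution
$q:T\to X^v$ with $T$ projective.

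It remains to turn the class $h:=\Phi^*c_1(H)$ into a line bundle; compare \cite{Kol21}.
For 1-cycles on $T$ with rational coefficients, numerical and homological equivalence agree
\cite{Lie68}. So there are a line bundle $M$ on $T$ and an integer $k>0$ such that
$(M\cdot C)=k\,(q^*h\cap[C])$ for every curve $C\subset T$.

In particular $M$ is numerically trivial on each fiber of $q$, so its Chern class there is
torsion \cite[9.6.3]{Kle05}. As $X^v$ has rational singularities, $R^1q_*\cO_T=0$, and
$R^1q_*\cO_T^*\to R^2q_*\ZZ$ is injective. Thus a power of $M$ is trivial near any given
fiber of $q$. By compactness, a positive power of $M$ is the pull-back of a line bundle $L$
on $X^v$.

On each fiber of $X^v\to Z$, the bundle $L$ is numerically equivalent to a positive multiple
of $\Phi^*H$, which is ample there by (2). So $L$ is ample over $Z$, and $X^v$ is projective.
\end{proof}

\subsection*{The proof of Theorem~\ref{main}}{\ }
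\medskip

By Lemma~\ref{twist}, we only need to find logarithms of Koll\'ar's gluing maps that are
regular along the singular fibers and form a cocycle. We construct them as linear
functionals on the following sheaf.

\begin{say}[The sheaf $\cE$]\label{E}
For $V\subset Z$ open, let $\cE(V)$ be the space of holomorphic $(m+1)$-forms $\alpha$ on
$Y_V$ such that $\alpha\wedge f^*dh=0$ for every local holomorphic function $h$ on $V$.

Let $z_1,\dots,z_m$ be local coordinates on $Z^\circ$, and
$dz:=dz_1\wedge\dots\wedge dz_m$. The condition says that $\alpha=f^*dz\wedge\beta$, where
$\beta$ is a relative 1-form. Thus, over $Z^\circ$, there is a perfect pairing
$$
\fg\times\cE\to\omega_Z,\qquad (w,\ f^*dz\wedge\beta)\mapsto\beta(w)\,dz.
\eqno{(\ref{E}.1)}
$$

\noindent{\it Claim \ref{E}.2.} Every $\alpha\in\cE(V)$ is closed, and its pull-back to
each irreducible component of $D$ is zero.
\medskip

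Indeed, $d\alpha=0$ over $V^\circ$ since $\beta$ is closed on the fibers. Next take a general
point $y$ of a component of $D$, and a nonzero function $h$ near $f(y)$ that vanishes on
$Z\setminus Z^\circ$. Moving $y$ if needed, we can write $f^*h=x^k$, where $x$ is a local
equation of $D$ and $k\geq1$. Then $\alpha\wedge dx=0$, so $\alpha$ is divisible by $dx$.
This proves the claim.
\end{say}

The following result, established in Paragraph~\ref{dual.pf}, is where minimality is used.

\begin{thm}\label{dual}
$Z$ is CM, and $\cE$ and $\fg$ are maximal CM sheaves. The pairing {\rm (\ref{E}.1)} extends
to an isomorphism $\fg\cong\sHom_Z(\cE,\omega_Z)$.
\end{thm}

In particular, $\cE$ and $\fg$ are locally free on $Z^\sm$, and $\fg(V)=\fg(V^\sm)$ for
every open $V$.

\begin{say}[Multisections]\label{multi}
Fix $\eta\in H^{2d}(Y,\ZZ)$ of degree 1, and let $V\subset Z$ be open and connected. A
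{\it multisection} over $V$ is a finite $\ZZ$-linear combination $W$ of irreducible, closed,
analytic subsets of $Y_V$ of dimension $m$, each mapping onto $V$. It {\it represents}
$\eta$ if its class agrees with $\eta$ in $H^{2d}(X^\circ_V,\ZZ)$. Then $W$ cuts out a
0-cycle of degree 1 on a general fiber.

On a torsor, a 0-cycle $\sum n_kp_k$ of degree 1 has a {\it sum} $p+\sum n_k(p_k-p)$,
which does not depend on the point $p$. Summation is a rational map on products of relative
symmetric powers of $X$, regular over $Z^\circ$. Hence a multisection representing $\eta$
gives a meromorphic section $s_W:V\dashrightarrow X$.

We use the multisections constructed in \cite[10.4, 28--29]{Kol25a}. Let $g:M\to Z$ be either
$\pi$ or $f$, and $z\in Z$ a point such that $g^{-1}(z)$ has dimension $d$. Let $F_a$ be its
reduced irreducible components. Pick a point $y\in F_a$ where the reduced fiber is smooth,
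and a germ $u:(M,y)\to(\CC^d,0)$ that restricts to a coordinate system on $F_a$. For a small
neighborhood $V$ of $z$, the germ $(u=0)$ defines a cycle in $g^{-1}(V)$ that is finite
over $V$ and has pure dimension $m$. We call it a {\it slice} through $F_a$.
\end{say}

\begin{lem}\label{slice}
With the above notation, let $\xi\in H^{2d}(M,\ZZ)$. Let $W$ be a $\ZZ$-linear combination
of slices such that, for each $a$, the coefficients of the slices through $F_a$ add up to
$\xi\cap[F_a]$. Then, after shrinking $V$, the class of $W$ agrees with $\xi$ in
$H^{2d}(X^\circ_V,\ZZ)$.
\end{lem}

\begin{proof}
For a slice $(u=0)$ through $F_a$, pull back the generator of
$H^{2d}(\CC^d,\CC^d\setminus\{0\};\ZZ)$ by $u$. By excision we get a class in
$H^{2d}(g^{-1}(V),\ZZ)$. It has value 1 on $F_a$ and 0 on the other components, and on the
manifold $X^\circ_V$ it is the class of the slice. The corresponding combination of these
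classes has the same values on all the $F_a$ as $\xi$. These values determine an element of
the top cohomology group
$H^{2d}(g^{-1}(z),\ZZ)=\varinjlim_VH^{2d}(g^{-1}(V),\ZZ)$.
\end{proof}

\begin{say}[Integration over chains]\label{int}
Let $V\subset Z^\sm$ be open. By Theorem~\ref{dual}, a $\fg$-valued current of type $(0,k)$
on $V$ is a continuous linear functional on the space of smooth, compactly supported,
$\cE$-valued forms $\varphi$ of type $(0,m-k)$. We normalize so that a section $w$ of $\fg$
over $V^\circ$ takes the value $\int\beta(w)\,\psi\wedge dz$ on
$\psi\otimes(f^*dz\wedge\beta)$. Let $\db$ act on currents as the transpose of $\db$; this
is the usual operator up to sign. These currents form a fine resolution of $\fg$.

For $\varphi=\sum\psi_l\otimes\alpha_l$ set
$\varphi^\sharp:=\sum f^*\psi_l\wedge\alpha_l$. This is a smooth form of type $(m+1,m-k)$
on $Y_V$, with compact support. Since $d\alpha_l=0$ and
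$f^*\partial\psi_l\wedge\alpha_l=0$, we have $d(\varphi^\sharp)=(\db\varphi)^\sharp$. So a
current $\Gamma$ of dimension $2m+1-k$ on $Y_V$ gives a $\fg$-valued current $I(\Gamma)$ of
type $(0,k)$, with
$$
I(\Gamma)(\varphi):=\Gamma(\varphi^\sharp)
\quad\mbox{and}\quad I(b\Gamma)=\db I(\Gamma).
\eqno{(\ref{int}.1)}
$$
Here $b$ is the boundary. For the same reason $I(b\Gamma)=0$ if $\Gamma$ has dimension
$2m+2$.

By a {\it chain} we mean a locally finite, subanalytic chain with integer coefficients.
Chains compute the Borel--Moore homology of real analytic manifolds and of their closed
subanalytic subsets, and they define currents for which Stokes' formula holds; see
\cite{Har75} and \cite[Sec.9.2]{KS90}. Fix a $2m$-cycle $C$ on $Y$ that is Poincar\'e dual
to $\eta$.

Now let $V\subset Z$ be any connected open set, and $W$ a multisection over $V$ representing
$\eta$. The exact sequence
$$
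H^{BM}_{2m}(D\cap Y_V,\ZZ)\to H^{BM}_{2m}(Y_V,\ZZ)\to H^{BM}_{2m}(X^\circ_V,\ZZ)
$$
shows that there is a $(2m+1)$-chain $\Gamma$ on $Y_V$ such that $b\Gamma-(W-C)$ is
supported in $D$. We call $(W,\Gamma)$ a {\it framed multisection.} By (\ref{E}.2), $I$
vanishes on chains supported in $D$. Also $I(W)=0$, since $W$ is a complex cycle of
dimension $m$ and $\varphi^\sharp$ has type $(m+1,m-1)$. Therefore
$$
\db I(\Gamma)=-I(C)\quad\mbox{on } V^\sm.
\eqno{(\ref{int}.2)}
$$
\end{say}

The next lemma is a relative form of Abel's theorem.

\begin{lem}\label{abel}
Let $(W,\Gamma)$ and $(W',\Gamma')$ be framed multisections over $V$. Then
$w:=I(\Gamma')-I(\Gamma)$ is a holomorphic section of $\fg$ over $V$, and
$s_{W'}=\exp(w)\circ s_W$.
\end{lem}

\begin{proof}
By (\ref{int}.2) we have $\db w=0$, so $w\in\fg(V^\sm)=\fg(V)$. It is enough to check the
formula over a small ball $B\subset V^\circ$ over which $W$ and $W'$ are combinations of
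holomorphic sections.

For a section $p:B\to X$ and $u\in\fg(B)$, let $\Sigma(p,u)$ be the chain given by the
proper map
$$
B\times[0,1]\to X_B,\qquad(z,\tau)\mapsto\exp(\tau u)\bigl(p(z)\bigr).
$$
Its boundary is $\exp(u)\circ p-p$. For $\psi$ of type $(0,m)$, the form
$f^*(\psi\wedge dz)\wedge\beta$ pulls back to $\beta(u)\,\psi\wedge dz\wedge d\tau$. Hence
$$
I\bigl(\Sigma(p,u)\bigr)=u.
\eqno{(\ref{abel}.1)}
$$

Since $W'-W$ has degree 0, over $B$ we can write it as $\sum_{k\geq1}(p'_k-p_k)$, where
$p'_k=\exp(u_k)\circ p_k$ for some $u_k\in\fg(B)$. By the definition of the sum,
$$
s_{W'}=\exp\bigl(\tsum_{k\geq1} u_k\bigr)\circ s_W.
\eqno{(\ref{abel}.2)}
$$
The chain $\Gamma'-\Gamma-\sum_{k\geq1}\Sigma(p_k,u_k)$ is a cycle on $X_B$. As $X_B$ is
diffeomorphic to $B\times F$, we have $H^{BM}_{2m+1}(X_B,\ZZ)\cong H_1(F,\ZZ)$. So this
cycle is homologous to some $\Sigma(p_0,u_0)$ where $u_0$ is a period, that is, $\exp(u_0)$
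is the identity. Since $I$ vanishes on boundaries of dimension $2m+1$, (\ref{abel}.1) gives
$w=u_0+\sum_{k\geq1}u_k$. We conclude by (\ref{abel}.2).
\end{proof}

\begin{say}[Proof of Theorem~\ref{main}]\label{main.pf}
We recall how $\TT_\eta(X/Z)$ is built in \cite[5, 10.4, 29]{Kol25a}. One covers $Z$ by
small neighborhoods $U_i$ of points $z_i$, and takes a combination $W_i$ of slices on
$X_{U_i}$ as in Lemma~\ref{slice}, with $\xi=\eta$. Its fiberwise sum is a section
$s_i:U_i\dashrightarrow X$. Then $X_{U_i}$ is glued to $X_{U_j}$ by the automorphism that is
translation by $s_j-s_i$ on the general fibers.

By Lemma~\ref{slice}, the birational transform of $W_i$ on $Y$ represents $r^*\eta$. Choose
a framing $\Gamma_i$ for it, using the same cycle $C$ for every $i$, and set
$$
v_{ij}:=I(\Gamma_j)-I(\Gamma_i).
$$
Lemma~\ref{abel}, applied on each component of $U_i\cap U_j$, shows that
$v_{ij}\in\fg(U_i\cap U_j)$, and that $\exp(v_{ij})$ is translation by $s_j-s_i$ on the
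general fibers. The $v_{ij}$ visibly form a cocycle. Thus $\TT_\eta(X/Z)\cong X^v$, and the
$s_i$ give a meromorphic section. Now (\ref{main}.1--3) follow from Lemma~\ref{twist}. \qed
\end{say}

\subsection*{Examples}{\ }
\medskip

Both ends of the deformation in (\ref{main}.3) are projective. Nonetheless, with the base $Z$
fixed, one may have to pass through non-projective spaces.

\begin{exmp}\label{nonalg}
Let $Z$ be a curve of genus 2 with simple Jacobian, and $\tilde Z\to Z$ a connected, \'etale
double cover with involution $\sigma$. Let $a$ be a point of order 2 on an elliptic curve
$E$, and set $X:=(\tilde Z\times E)/(\sigma,+a)$.

The class of the cover lifts to $H^1(Z,\ZZ)$, so $X\cong(Z\times E)^v$ for a locally constant
cocycle $v$. By Lemma~\ref{twist} there is a class $\eta$ of degree 1 on $X$, and
$\TT_\eta(X/Z)\cong Z\times E$. On the other hand, $X\to Z$ has no section. A section would
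give $h:\tilde Z\to E$ with $h\circ\sigma=h+a$. Then $2h$ factors through $Z$, so $h$ is
constant, a contradiction. Hence no divisor on $X$ has degree 1.

Let $X_t\to Z$ be a smooth family of projective surfaces over $Z$, with connected parameter
space, such that $H^*(X_t,\QQ)\cong H^*(Z\times E,\QQ)$ as $H^*(Z,\QQ)$-algebras. Write
$H^1(X_t,\QQ)=H^1(Z,\QQ)\oplus N_t$ as Hodge structures. Then $N_t$ has rank 2 and
$$
H^2(X_t,\QQ)\cong H^2(Z,\QQ)\oplus\bigl(H^1(Z,\QQ)\otimes N_t\bigr)\oplus\wedge^2N_t.
$$
The middle summand has no nonzero Hodge class, so every $X_t$ has Picard number 2. The
N\'eron--Severi group of a very general member specializes to a primitive sublattice of the
others, so these groups form a local system. Thus having a divisor of degree 1 does not depend
on $t$. Therefore no chain of projective deformations over $Z$ joins $X$ to $Z\times E$.
\end{exmp}

\begin{exmp}
Let $(S,L)$ be a very general K3 surface of degree 2. Consider the moduli space of sheaves with
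Mukai vector $(0,2L,1)$, and the symplectic resolution of the one with Mukai vector $(0,2L,2)$.
Both have Lagrangian fibrations over $|2L|\cong\PP^5$, and the generic fibers are torsors under
the Jacobian of the generic curve. Their second Betti numbers are 23 and 24; see \cite{dCRS21}.
So the classes of degree 1 are needed in Corollary~\ref{hk}. These two fibrations are not
twists of each other.
\end{exmp}

Sacc\`a's original conjecture compares a Lagrangian fibration with integral fibers to its twist
with a section. By Corollary~\ref{hk} it would follow from a positive answer to the next
question; see \cite[Sec.1.4]{Bai26} for a version with $C^\infty$ sections.

\begin{ques}
Does every Lagrangian fibration with integral fibers, on a projective hyperk\"ahler manifold,
have a class of degree 1?
\end{ques}

\subsection*{Vertical vector fields}{\ }
\medskip

To prove Theorem~\ref{dual} we identify $\cE$ and $\fg$ with higher direct images. Recall that
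if $g$ is a surjective, projective morphism of quasi-projective varieties with smooth source,
then the $R^ig_*\omega$ are torsion-free \cite[2.1]{Kol86a}, and
$Rg_*\omega\simeq\sum R^ig_*\omega[-i]$ by \cite[3.1]{Kol86b}.

For equidimensional $\pi$, the first two parts of the next lemma hold with no assumption on
$K_X$, by Koll\'ar and Kov\'acs \cite[Cor.5]{KK25}. For Lagrangian fibrations see also
\cite{Mat05, Ou19}. We need the lemma for fibers of any dimension.

\begin{lem}\label{cm}
With the notation of Paragraph~\ref{not}, the following hold.
\begin{enumerate}
\item The $R^if_*\omega_Y$ and $R^i\pi_*\cO_X$ are maximal CM for $0\leq i\leq d$, and zero
otherwise. In particular, $Z$ is CM.
\item $R\pi_*\cO_X\simeq\sum R^i\pi_*\cO_X[-i]$.
\item Serre duality on the fibers over $Z^\circ$ extends to an isomorphism
$R^{d-i}\pi_*\cO_X\cong\sHom_Z(R^if_*\omega_Y,\omega_Z)$.
\end{enumerate}
\end{lem}

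\begin{proof}
These claims are algebraic. The canonical class of a log terminal variety is $\pi$-semiample if
it is $\pi$-nef, and abundant on the generic fiber \cite[Thm.1.1]{Fuj11}. As $K_X$ is numerically
$\pi$-trivial and $K_F\sim0$, there is an $N>0$ such that
$$
NK_X\sim0\quad\mbox{Zariski locally over } Z.
\eqno{(\ref{cm}.1)}
$$
Locally over $Z$, take the least such $N$ and let $p:\tilde X\to X$ be the corresponding cyclic
cover. It is \'etale in codimension 1 and $\omega_{\tilde X}\cong\cO_{\tilde X}$. So $\tilde X$
is log terminal and has rational singularities \cite[5.20, 5.22]{KM98}. As $\cO_X$ is a direct
summand of $p_*\omega_{\tilde X}$, all the $R^k\pi_*\cO_X$ are torsion-free.

Let $\omega_Z^\bullet$ be the normalized dualizing complex. Grothendieck duality and the
splitting of $Rf_*\omega_Y$ give
$$
R\pi_*\cO_X\simeq Rf_*\cO_Y\simeq
\tsum_iR\sHom_Z\bigl(R^if_*\omega_Y,\omega_Z^\bullet\bigr)[i-m-d].
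\eqno{(\ref{cm}.2)}
$$
Thus $\sExt^{j-m}_Z(R^if_*\omega_Y,\omega_Z^\bullet)$ is a direct summand of
$R^{d-i+j}\pi_*\cO_X$. For $j\neq0$ it is a torsion sheaf, hence zero. This says that the
nonzero $R^if_*\omega_Y$ are maximal CM, and then so are their duals. All three claims now
follow from (\ref{cm}.2).
\end{proof}

Choose a K\"ahler form $\lambda'$ on $Y$ whose class is $r^*c_1(H)$ minus an $r$-exceptional
$\QQ$-divisor. On the fibers over $Z^\circ$ it represents $c_1(H)$. The following goes back to
Takegoshi \cite{Tak95}; we include a short proof.

\begin{lem}\label{forms}
The map $\alpha\mapsto[\alpha\wedge\lambda'^{\,d-1}]$ is an isomorphism
$\cE\cong R^{d-1}f_*\omega_Y$.
\end{lem}

\begin{proof}
Over $Z^\circ$ this is the Lefschetz isomorphism $H^{1,0}(F)\cong H^{d,d-1}(F)$, tensored with
$\omega_Z$. So the map is injective.

Let $V\subset Z$ be Stein. A section of $R^{d-1}f_*\omega_Y$ over $V$ is represented by a smooth,
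$\db$-closed form $\gamma$ of type $(m+d,d-1)$ on $Y_V$. Over $V^\circ$ it is the image of some
$\alpha\in\cE(V^\circ)$. Write locally $\alpha=f^*dz\wedge\beta$ and
$\gamma=f^*dz\wedge\gamma_1$. On each fiber, $\beta\wedge\lambda'^{\,d-1}-\gamma_1$ is
$\db$-exact and $\bar\beta$ is closed. By Fubini's theorem, for every compact $K\subset V^\circ$,
$$
\int_{Y_K}\alpha\wedge\lambda'^{\,d-1}\wedge\bar\alpha=\int_{Y_K}\gamma\wedge\bar\alpha.
$$
Since $\alpha$ has type $(m+1,0)$, the left side is a fixed nonzero multiple of
$\|\alpha\|^2_{L^2(Y_K)}$. By the Cauchy--Schwarz inequality,
$\|\alpha\|_{L^2(Y_K)}\leq c\,\|\gamma\|_{L^2(Y_K)}$, where $c$ is independent of $K$.

Thus $\alpha$ is locally $L^2$ on $Y_V$, so it extends holomorphically across $D$. The extension
lies in $\cE(V)$, and it maps to $[\gamma]$ because $R^{d-1}f_*\omega_Y$ is torsion-free.
\end{proof}

A similar estimate works for vector fields, once we use the volume form given by (\ref{cm}.1).
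For Lagrangian fibrations the result is contained in \cite{Mat05, Ou19, Aba24}. It is an
infinitesimal relative of the action of N\'eron models on minimal models \cite[Thm.1]{Kol25b}.

\begin{lem}\label{fields}
Contraction with $c_1(H)\in H^1(X,\Omega^1_X)$ is an isomorphism $\fg\cong R^1\pi_*\cO_X$.
\end{lem}

\begin{proof}
Let $\lambda$ be the Fubini--Study form of the embedding given by $H$. We rescale the map by a
constant so that, over $Z^\circ$, it is given by the isomorphisms
$$
H^0(F,T_F)\cong H^1(F,\cO_F),\qquad w\mapsto[\iota_w\lambda].
$$
Again the map is injective.

Let $V\subset Z$ be a small Stein open set. By (\ref{cm}.1), $\cO_X(NK_X)$ has a generator
$\sigma$ over $V$. It gives a smooth, positive volume form
$\mu:=|\sigma\wedge\bar\sigma|^{1/N}$ on the smooth locus of $X_V$. Since $X$ is log terminal,
compact subsets of $X_V$ have finite volume. The fiberwise measures induced by $\mu$ over
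$V^\circ$ are translation invariant, since every section of $\omega_F^{\otimes N}$ is.

Take $\xi\in H^1(X_V,\cO_X)$. Choose a \v{C}ech cocycle for it, and a partition of unity that is
restricted from the ambient projective space. They give a Dolbeault representative $\gamma$ of
$\xi$ on the smooth locus, whose pointwise $\lambda$-norm is bounded on compact subsets of $X_V$.
So $\gamma$ is in $L^2(\mu)$ on such subsets.

Over $V^\circ$, $\xi$ is the image of some $w\in\fg(V^\circ)$. On each fiber we have
$\iota_w\lambda-\gamma=\db h$ for a smooth function $h$. The integral of $\bar w(h)$ against an
invariant measure is zero. So, for every compact $K\subset V^\circ$,
$$
\int_{X_K}\lambda(w,\bar w)\,\mu=\int_{X_K}\gamma(\bar w)\,\mu.
$$
This gives $\|w\|_{L^2(X_K,\mu)}\leq c\,\|\gamma\|_{L^2(X_K,\mu)}$, where $c$ is independent
of $K$.

Hence $w$ is locally $L^2$ on the smooth locus of $X_V$, and extends holomorphically to it. Since
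$X$ is normal, $w$ extends to a derivation on all of $X_V$, which is vertical by continuity. It
maps to $\xi$ because $R^1\pi_*\cO_X$ is torsion-free.
\end{proof}

\begin{say}[Proof of Theorem~\ref{dual}]\label{dual.pf}
Lemmas~\ref{cm}--\ref{fields} give the CM assertions, and isomorphisms
$$
\fg\cong R^1\pi_*\cO_X\cong\sHom_Z\bigl(R^{d-1}f_*\omega_Y,\omega_Z\bigr)
\cong\sHom_Z(\cE,\omega_Z).
$$
On a fiber $F$ over $Z^\circ$, the resulting pairing of $w$ and $\beta$ is, up to a universal
nonzero constant, $\int_F\iota_w\lambda\wedge\lambda^{d-1}\wedge\beta$. Contracting the identity
$\lambda^d\wedge\beta=0$ with $w$ shows that
$$
\int_F\iota_w\lambda\wedge\lambda^{d-1}\wedge\beta=-\tfrac1d\,(H^d\cdot F)\,\beta(w).
$$
So the pairing is a constant, nonzero multiple of (\ref{E}.1). \qed
\end{say}

\subsection*{Allowing fibers of larger dimension}{\ }
\medskip

Near a fiber of dimension $>d$ there are no slices. However, we can still solve the equation
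(\ref{int}.2), since $\cE$ is maximal CM. We keep the class $\eta$ and the cycle $C$ of
Paragraphs~\ref{multi} and~\ref{int}.

\begin{lem}\label{solve}
Every point of $Z$ has a neighborhood $U$ such that $\db u=-I(C)$ for some $\fg$-valued current
$u$ of type $(0,0)$ on $U^\sm$.
\end{lem}

\begin{proof}
By (\ref{int}.1) the current $I(C)$ is $\db$-closed, so it has a class in
$$
H^1(Z^\sm,\fg)=\Ext^1_{Z^\sm}(\cE,\omega_Z).
$$
We show that this class comes from $\Ext^1_Z(\cE,\omega_Z)$. This is enough: by
Theorem~\ref{dual} we have $\sExt^1_Z(\cE,\omega_Z)=0$, so every element of
$\Ext^1_Z(\cE,\omega_Z)$ vanishes locally on $Z$.

Let $\theta$ be the $\lambda'$-harmonic representative of $\eta$. Its component $\theta'$ of
type $(d-1,d+1)$ is closed. As currents, $C$ and $\theta$ differ by a boundary, so $I(C)$ and
$I(\theta)$ have the same class. By type, $I(\theta)=I(\theta')$. Viewed as a map from $\cE$ to
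currents of type $(m,1)$ on $Z^\sm$, this is
$\alpha\mapsto\pm f_*(\alpha\wedge\theta')$. So, up to sign, our class is the composite
$$
\cE\stackrel{\wedge\theta'}{\longrightarrow}Rf_*\omega_Y[d+1]
\stackrel{f_*}{\longrightarrow}\omega_Z[1]\qquad\mbox{over } Z^\sm,
$$
where the second arrow is the push-forward of currents.

The first arrow is defined over all of $Z$. Since $R^if_*\omega_Y=0$ for $i>d$, giving the second
arrow is the same as giving a map of sheaves $R^df_*\omega_Y\to\omega_Z$. As $\omega_Z$ is
reflexive, this map extends from $Z^\sm$ to $Z$.
\end{proof}

\begin{say}[Proof of Theorem~\ref{crit}]\label{crit.pf}
Pull-back and push-forward by a birational morphism of smooth, projective varieties over $Z$ both
preserve the degree of a class. So (\ref{crit}.1) does not depend on the resolution.

Assume (\ref{crit}.1), with $Y$ as in Paragraph~\ref{not}. Cover $Z$ by connected open sets $U_i$
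with solutions $u_i$ as in Lemma~\ref{solve}. The differences $v_{ij}:=u_j-u_i$ are $\db$-closed,
so they lie in $\fg(U_i\cap U_j)$, and they form a cocycle.

Let $Z^*\subset Z^\sm$ be the open set over which the fibers of $f$ have dimension $d$. Its
complement in $Z$ has codimension $\geq2$. By Lemma~\ref{slice}, applied to $f$, there is a framed
multisection $(W,\Gamma)$ near each point of $U_i\cap Z^*$. By (\ref{int}.2), $u_i-I(\Gamma)$ is a
holomorphic section of $\fg$. Set
$$
s_i:=\exp\bigl(u_i-I(\Gamma)\bigr)\circ s_W.
$$
By Lemma~\ref{abel} this does not depend on $(W,\Gamma)$. So $s_i$ is a meromorphic section of
$\pi$ over $U_i\cap Z^*$. On a normal space, meromorphic functions extend across analytic subsets
of codimension $\geq2$, by Levi's theorem. Since $X$ is projective, $s_i$ extends to a meromorphic
section over $U_i$. By construction $s_j=\exp(v_{ij})\circ s_i$, which proves (\ref{crit}.2).

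Conversely, assume (\ref{crit}.2). Now let $Y\to X$ be the functorial resolution. It is an
isomorphism over the smooth locus, and local vector fields on $X$ lift to it
\cite[Cor.4.7]{GKK10}. So the same cocycle defines a compact complex manifold $Y^v\to X^v$. The
closure of the section in $Y^v$ is a compact, analytic subset, whose cohomology class has degree 1.
The proof of (\ref{twist}.2) gives a homeomorphism $Y^v\to Y$ over $Z$ that is biholomorphic on the
fibers. It carries this class to a class of degree 1 on $Y$.

The last assertion of the theorem is Lemma~\ref{twist}. \qed
\end{say}

\begin{rem}
If the Hodge component $\eta^{d-1,d+1}$ is zero, then Lemma~\ref{solve} holds with $U=Z$, so
$X\to Z$ itself has a rational section. For Hodge classes, this kind of statement belongs to the
theory of normal functions \cite{Zuc76}; see also \cite[Lem.III.3]{BK18}.
\end{rem}

\begin{say}[Proof of Corollaries~\ref{cy} and \ref{hk}]\label{cor.pf}
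In Corollary~\ref{cy}, the closure of a rational section has degree 1. For the converse, $Y\to Z$
is birational to a minimal Abelian fiber space $\pi:X\to Z'$ with the same generic fiber; see
\cite{Lai11} and \cite[Assumption 3]{Kol25a}. A resolution of $X$ that dominates $Y$ has a class of
degree 1, and $H^2(X,\cO_X)\cong H^2(Y,\cO_Y)=0$. By (\ref{cm}.2) and Lemma~\ref{fields},
$H^1(Z',\fg)$ is a direct summand of $H^2(X,\cO_X)$, hence zero. So every $X^v$ is isomorphic to $X$
over $Z'$, and Theorem~\ref{crit} gives a rational section.

In Corollary~\ref{hk}, Theorem~\ref{crit} deforms each $X_i$ to a projective manifold $X_i^{v_i}$
with a rational section. It is simply connected by (\ref{twist}.2), and its holomorphic 2-forms are
spanned by a symplectic form, as for any twist \cite[Thm.C]{Aba24}. So it is hyperk\"ahler. By
(\ref{twist}.3), $X_1^{v_1}$ and $X_2^{v_2}$ are birational to the same Abelian scheme. Finally,
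birational, projective hyperk\"ahler manifolds are deformation equivalent \cite[Thm.4.6]{Huy99}.
\qed
\end{say}

\end{document}
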